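\documentclass{article}
\usepackage{amsmath, amssymb, amsthm, booktabs, geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp color-degree bounds for even rainbow cycles\\ in triangle-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an edge-colored graph $H$, let $\delta^c(H)$ be the smallest number of distinct colors seen at a vertex. Czygrinow and Parvatikar proved that a triangle-free graph of large order $n$ with $\delta^c(H)>n/5+3$ has a rainbow cycle of any fixed length divisible by four. We find the best possible bound for every even length $\ell$ that is not divisible by $20$. It is $(n+5)/4$ if $\ell\equiv 2 \pmod 4$, and it is $(n+7)/5$, $(n+11)/5$, $(n+6)/5$, $(n+9)/5$ if $\ell\equiv 4,8,12,16\pmod{20}$, respectively. For the remaining even lengths we show that the bound is $n/k+O(1)$, where $k\geq 6$ is the least integer greater than three that does not divide $\ell$.
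\end{abstract}

\section{Introduction}
Let $H$ be a graph in which every edge $e$ has a color $c(e)$. The \textit{color-degree} $d^c(v)$ counts the distinct colors on the edges at $v$, and $\delta^c(H)$ is its minimum over all vertices. A subgraph is \textit{rainbow} when no color is repeated on it. If $H$ has order $n$, then $\delta^c(H)\geq (n+1)/2$ forces a rainbow triangle \cite{Li, LNXZ}. Czygrinow, Molla, Nagle and Oursler showed that for large $n$ the same bound forces a rainbow cycle of any fixed odd length \cite{CMNO-odd}, while $(n+5)/3$ suffices for any fixed even length \cite{CMNO-even}.

In triangle-free graphs only even lengths are of interest, since a rainbow balanced complete bipartite graph has the largest possible minimum color-degree. For a rainbow $C_4$, \v{C}ada et al.~\cite{Cada} obtained the bound $n/3+1$, and Ding et al.~\cite{Ding} lowered it to $n/5+3\sqrt n$. The strongest earlier result is the following.

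\begin{theorem}[Czygrinow and Parvatikar \cite{CP}]\label{thm-CP}
Let $\ell$ be a positive multiple of four and let $H$ be an edge-colored triangle-free graph of order $n\geq n_0(\ell)$. If $\delta^c(H)>n/5+3$, then $H$ has a rainbow $C_\ell$. For $\ell=4$ it is enough that $\delta^c(H)\geq (n+7)/5$.
\end{theorem}

The bound for $\ell=4$ is sharp. It is remarked in \cite{CP} that the general bound is not, that $(n+7)/5$ appears to be too weak for $C_8$, and that a color-degree larger than $n/4$ is needed for $C_6$. We determine the sharp bound for all even lengths other than the multiples of $20$.

\begin{theorem}\label{thm-exact}
For every even $\ell\geq 4$ that is not divisible by $20$ there is $n_0$ with the following property. If $H$ is an edge-colored triangle-free graph of order $n\geq n_0$ and
\[
\delta^c(H)\geq
\begin{cases}
(n+5)/4 & \text{if } \ell\equiv 2 \pmod 4,\\
(n+7)/5 & \text{if } \ell\equiv 4 \pmod{20},\\
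(n+11)/5 & \text{if } \ell\equiv 8 \pmod{20},\\
(n+6)/5 & \text{if } \ell\equiv 12 \pmod{20},\\
(n+9)/5 & \text{if } \ell\equiv 16 \pmod{20},
\end{cases}
\]
then $H$ contains a rainbow $C_\ell$. Each bound is best possible for every $n\geq n_0$.
\end{theorem}

Throughout the paper, $k=k(\ell)$ is the least integer $k\geq 4$ that does not divide $\ell$. Theorem \ref{thm-exact} covers $k=4$ and $k=5$. For multiples of $20$ we have $k\geq 6$, and the leading term in Theorem \ref{thm-CP} can be reduced.

\begin{theorem}\label{thm-general}
For every positive multiple $\ell$ of $20$ there is $n_0$ such that every edge-colored triangle-free graph $H$ of order $n\geq n_0$ with $\delta^c(H)\geq n/k+6k^2$ contains a rainbow $C_\ell$. The bound $\delta^c(H)\geq\lfloor n/k\rfloor+1$ is not sufficient.
\end{theorem}

We do not determine the best additive constant in Theorem \ref{thm-general}. The lower bounds in both theorems come from one construction, which extends the example given in \cite{CP} for $\ell=4$.

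\begin{example}\label{ex}
Take disjoint sets $V_i$, $i\in\mathbb Z_k$, and join every vertex of $V_{i-1}$ to every vertex of $V_i$. Give each vertex a label. An edge $uv$ with $u\in V_{i-1}$ and $v\in V_i$ is called ordinary if $u$ and $v$ have different labels, and it is then colored with the label of $v$. Every other edge gets one of $s$ extra colors, which are not labels.

Traverse a rainbow $C_\ell$, and call a step from $V_{i-1}$ to $V_i$ forward. If the ordinary edges were not all traversed in the same direction, then for some forward ordinary edge the next ordinary edge would be backward. The label does not change between these two edges, so they would have the same color. Hence we may assume that all ordinary edges are forward, which gives
\begin{equation}\label{eq-ex}
\ell\equiv 2j \pmod k \quad\text{for some } 0\leq j\leq s .
\end{equation}
With distinct labels, $s=0$ and nearly equal sets, we get minimum color-degree $\lfloor n/k\rfloor+1$ and no rainbow $C_\ell$. This gives the lower bound for $k\neq 5$ and for $\ell\equiv 12\pmod{20}$.

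In the other three cases use the table below. Each set $V_i$ in the fourth column is labeled $1,\dots,|V_i|$, and all remaining vertices have private labels. The last column lists the extra colors used between $V_0$ and $V_1$, between $V_1$ and $V_2$, and so on.
\begin{center}
\begin{tabular}{cclll}
\toprule
$\ell \bmod 20$ & $n$ & $|V_0|,\dots,|V_4|$ & shared labels & extra colors\\
\midrule
$4$ & $5d-1$ & $d,\ d,\ d-1,\ d,\ d$ & $V_0,V_1$ & $\alpha_1$\\
$16$ & $5d-3$ & $d,\ d,\ d-1,\ d-1,\ d-1$ & $V_0,\dots,V_3$ & $\alpha_1,\alpha_2,\alpha_1$\\
$8$ & $5d-5$ & all equal to $d-1$ & $V_0,\dots,V_4$ & $\alpha_1,\alpha_2,\alpha_1,\alpha_2,\alpha_3$\\
\bottomrule
\end{tabular}
\end{center}
In each row \eqref{eq-ex} fails, so there is no rainbow $C_\ell$. A vertex $v\in V_i$ sees its own label and $|V_{i+1}|$ other colors on the edges to $V_{i+1}$. It sees one more color if its label occurs in $V_{i-1}$, and this is the case whenever $|V_{i+1}|=d-1$. Thus $d^c(v)\geq d+1$. For other values of $n$, duplicate at most four vertices together with their labels and edge colors.
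\end{example}

The proofs use the stability approach of \cite{CMNO-even} and \cite{CP}. The dominant colors $c_x$, the two types of exceptional edges, Lemma \ref{lem-sink} and the last step for $\ell\equiv4\pmod{20}$ are adapted from \cite{CP}. What yields the sharp constants is an averaging inequality (Lemma \ref{lem-average}), which shows that all gain in color-degree comes from edges whose ends have the same dominant color.

The underlying problem for oriented graphs goes back to Kelly, K\"uhn and Osthus \cite{KKO}. It was solved for minimum semidegree by Grzesik and Volec \cite{GV}, and for minimum out-degree and long cycles by Grzesik, Jaworska and Kuc \cite{GJK}. Our stability statement, Lemma \ref{lem-stab}, is in \cite{CP} for $k=5$ and is essentially in \cite{GJK} when $k\geq7$ and $\ell>20k^2$. We prove it for all even $\ell$. The case $k=6$ has no counterpart in those papers.

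Section \ref{sec-prelim} reduces the problem to oriented graphs. Section \ref{sec-nonext} shows that a counterexample is close to a blow-up of a directed $C_k$. Section \ref{sec-ext} analyzes the colors on this blow-up and completes the proofs.

\section{Preliminaries}\label{sec-prelim}
An \textit{oriented graph} is a digraph without loops or cycles of length two. It is \textit{triangle-free} if its underlying graph is. We write $N^+(x)$ and $N^-(x)$ for the out- and in-neighborhood of $x$, $d^+(x)$ and $d^-(x)$ for their sizes, and $N(x)$ for their union. The set of arcs from $X$ to $Y$ is $E(X,Y)$. Walks in digraphs are directed, and $W_t(x)$ is the set of ends of walks of length exactly $t$ that start at $x$. We use two known results.

\begin{lemma}[Alon and Shapira \cite{AS}]\label{lem-removal}
Let $F$ be a fixed digraph on $f$ vertices. A digraph of order $n$ with $o(n^f)$ copies of $F$ can be made $F$-free by deleting $o(n^2)$ arcs.
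\end{lemma}

\begin{theorem}[H\"aggkvist \cite{Hag}]\label{thm-hag}
Every triangle-free graph of order $n$ and minimum degree greater than $3n/8$ has a homomorphism to $C_5$.
\end{theorem}

Fix $\ell$, and suppose that the sufficiency assertion of Theorem \ref{thm-exact} or Theorem \ref{thm-general} fails. Then there is a sequence of counterexamples $H$ whose order $n$ tends to infinity. Asymptotic notation refers to this sequence, estimates are uniform over vertices, and we pass to subsequences when needed. \textit{Almost all} vertices means all but $o(n)$, and $X\approx Y$ means $|X\triangle Y|=o(n)$. Put $q:=n/k$, so that $\delta^c(H)>q$.

Deleting the middle edge of a monochromatic path of length three changes no color-degree. We therefore assume that $H$ has no such path.

Following \cite{CMNO-even}, define a digraph $D_H$ on $V(H)$ by choosing, for each vertex $v$ and each color at $v$, one edge $vw$ of that color and adding the arc from $v$ to $w$.

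\begin{fact}\label{fact-count}
Fix an orientation of $C_\ell$ and two of its arcs with different heads. In only $O(n^{\ell-1})$ of its copies in $D_H$ do these two arcs have the same color.
\end{fact}
\begin{proof}
One of the two arcs has a head that is not an end of the other arc. This head is determined by the remaining $\ell-1$ vertices.
\end{proof}

\begin{lemma}\label{lem-D}
$D_H$ contains a triangle-free oriented graph $D$ of order $m=n-o(n)$ in which all out-degrees are equal to some $r=q-o(n)$, and which has no closed walk of length $\ell$ or of length less than $k$.
\end{lemma}
\begin{proof}
As $H$ has no rainbow $C_\ell$, Fact \ref{fact-count} shows that $D_H$ has $O(n^{\ell-1})$ closed walks of length $\ell$. They correspond to the directed $\ell$-cycles of the digraph on $V(H)\times \mathbb Z_\ell$ with arcs from $(u,i)$ to $(w,i+1)$ for $uw\in E(D_H)$. By Lemma \ref{lem-removal} applied to this digraph, we can destroy all of these walks by deleting $o(n^2)$ arcs of $D_H$. Almost all vertices lose $o(n)$ out-neighbors. Delete the other vertices, and then delete arcs to equalize the out-degrees. A closed walk of length less than $k$ would be a triangle or have a length that divides $\ell$, so there is none.
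\end{proof}

\begin{defn}
Write $X\Rightarrow Y$ if $X$ and $Y$ have size $q+o(n)$ and $|E(X,Y)|=q^2-o(n^2)$ in $D$. A chain is a sequence of sets $X_1\Rightarrow X_2\Rightarrow\dots\Rightarrow X_t$. We call $D$ extremal if it has pairwise disjoint sets $X_i$, $i\in \mathbb Z_k$, with $X_i\Rightarrow X_{i+1}$ for every $i$.
\end{defn}

\section{The Non-extremal Case}\label{sec-nonext}
In this section we rule out the non-extremal case.

\begin{lemma}\label{lem-stab}
$D$ is extremal.
\end{lemma}

The proof has two parts, one for $k\leq 5$ and one for $k\geq 6$. In both it is enough to find a long chain.

\begin{lemma}\label{lem-chain}
If $D$ has a chain of $k-1$ sets, then $D$ is extremal.
\end{lemma}
\begin{proof}
Let $X_1\Rightarrow\dots\Rightarrow X_{k-1}$. Discarding $o(n)$ vertices from each set, we may assume that every vertex of $X_i$ has arcs to almost all of the next set and from almost all of the previous set, when these sets exist. For $j\geq i+2$, every vertex of $X_i$ then reaches every vertex of $X_j$ by a walk of length $j-i$. Hence $X_i\cap X_j=\emptyset$. Consecutive sets are disjoint as well, since a common vertex would lie in a triangle.

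Let $X_0$ consist of the other $q+o(n)$ vertices. A vertex of $X_{k-1}$ has no out-neighbor in $X_1\cup\dots\cup X_{k-3}$, because there is no closed walk shorter than $k$. It has $o(n)$ out-neighbors in $X_{k-2}$, and none in $X_{k-1}$ because $D$ is triangle-free. So $X_{k-1}\Rightarrow X_0$. The same argument for the chain $X_2,\dots,X_{k-1},X_0$ gives $X_0\Rightarrow X_1$.
\end{proof}

\subsection{Part 1}
Here $k\in\{4,5\}$. For $k=5$ the next count is taken from \cite{CP}; compare also \cite{Ding}.

\begin{lemma}\label{lem-arc}
Every arc $uv$ of $D$ satisfies $d^-(u)+d^-(v)\leq m-(k-2)r$.
\end{lemma}
\begin{proof}
The sets $N^-(u)$, $N^+(u)$, $N^-(v)$, $N^+(v)$ are pairwise disjoint, which settles $k=4$. For $k=5$, let $C$ be the set of the remaining vertices. We show that $|C|\geq r$.

Put $Y:=N^+(u)\cap W_2(v)$. There are no triangles and no directed $4$-cycles, so the out-neighbors of $N^+(v)$ lie in $Y\cup C$, and those of $Y$ lie in $N^+(v)\cup C$. If $Y=\emptyset$, we are done. Otherwise $G:=D[N^+(v)\cup Y]$ has an arc and is bipartite with sides of size at most $r$. Therefore
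\[
\sum_{xy\in E(G)}\big(d^+_G(x)+d^+_G(y)\big)=\sum_{w\in V(G)} d^+_G(w)\big(d^+_G(w)+d^-_G(w)\big)\leq r|E(G)|,
\]
and some arc $xy$ of $G$ has $d^+_G(x)+d^+_G(y)\leq r$. The sets $N^+(x)$ and $N^+(y)$ are disjoint, so together they contain at least $r$ vertices of $C$.
\end{proof}

\begin{lemma}\label{lem-k45}
If $k\leq 5$, then $D$ has a chain of $k-1$ sets.
\end{lemma}
\begin{proof}
Summing Lemma \ref{lem-arc} over all arcs gives $mr^2+\sum_v d^-(v)^2\leq 2mr^2+o(n^3)$, that is, $\sum_v(d^-(v)-r)^2=o(n^3)$. Delete $o(n)$ vertices so that all in- and out-degrees are $q+o(n)$, and work in the resulting digraph. Note the following.
\begin{itemize}
\item[$(*)$] If $N(y)\approx N(y')$ and $y'\notin W_2(y)$, then $N^+(y)\approx N^+(y')$ and $N^-(y)\approx N^-(y')$.
\end{itemize}
Indeed, $N^+(y)$ avoids $N^-(y')$, so almost all of it lies in $N^+(y')$.

Since $2/k>3/8$, Theorem \ref{thm-hag} applies to the underlying graph, which is therefore bipartite or has a surjective homomorphism to $C_5$. (The structure of dense triangle-free graphs is used for a similar purpose in \cite{KKO}.)

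\medskip\noindent\textbf{Case 1:} There is a surjective homomorphism to $C_5$, with classes $V_0,\dots,V_4$.

We have $|V_{i-1}|+|V_{i+1}|\geq 2q-o(n)$ for each $i$. Summing shows that $k=5$ and that all five inequalities are asymptotically tight. Hence $|V_i|=q+o(n)$, and $N(y)\approx V_{i-1}\cup V_{i+1}$ for $y\in V_i$. As there is no closed walk of length four, $(*)$ applies to any two vertices of one class, in one of the two orders.

Thus the vertices of $V_i$ have almost the same out-neighborhood, so some vertex of some $V_j$ has arcs from almost all of $V_i$. By $(*)$ every vertex of $V_j$ does, and $V_i\Rightarrow V_j$. Repeating this step gives a chain of four sets.

\medskip\noindent\textbf{Case 2:} The graph is bipartite, with sides $A$ and $B$.

The degrees give $|A|,|B|=n/2+o(n)$. Suppose $k=5$, and take $x\in A$. At least $q-o(n)$ vertices of $A$ reach $x$ in two steps, and none of them is in $W_2(x)$. So $|W_2(x)|\leq 3q/2+o(n)$, and some $y\in W_2(x)$ has at least $2q/3-o(n)$ in-neighbors in $N^+(x)$. These in-neighbors, $N^+(y)$ and $N^-(x)$ are three disjoint subsets of $B$. This is impossible because $8q/3>5q/2$.

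Hence $k=4$, and $N(y)\approx B$ for all $y\in A$. Call $y,y'\in A$ opposite if each reaches the other in two steps. Three pairwise opposite vertices would give closed walks of lengths $4$ and $6$ through one vertex, and so one of length $\ell$. A maximal set of pairwise opposite vertices thus has at most two elements. By $(*)$, there is $A_1\subseteq A$ of size at least $q-o(n)$ whose vertices all have almost the same out-neighborhood $B_1$. The bound on in-degrees gives $|A_1|=q+o(n)$. Therefore $A_1\Rightarrow B_1\Rightarrow A\setminus A_1$.
\end{proof}

\subsection{Part 2}
Now let $k\geq 6$. We begin with an expansion property. Put $L(x):=W_1(x)\cup W_2(x)\cup W_3(x)$.

\begin{lemma}\label{lem-L}
In a triangle-free oriented graph with all out-degrees equal to $r\geq 1$, every vertex $x$ satisfies
\[
|L(x)|\geq 3r+\frac{3(w-r)^2}{4w},\qquad\text{where } w:=|W_2(x)|.
\]
\end{lemma}
\begin{proof}
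The sets $W_1(x)$ and $W_2(x)$ are disjoint. By Mantel's theorem their union spans at most $(r+w)^2/4$ arcs, and $r^2$ of these start in $W_1(x)$. So some vertex of $W_2(x)$ has at most $(w-r)(w+3r)/(4w)$ out-neighbors in the union. Hence $|L(x)|\geq r+w+r-(w-r)(w+3r)/(4w)$, which is the stated bound.
\end{proof}

As in \cite{GV, GJK}, we combine closed walks through a vertex that is quickly reached from everywhere. In the digraph under consideration, choose a vertex $v$ that belongs to as many sets $L(x)$ as possible. Let $\rho(x)$ be the least positive length of a walk from $x$ to $v$, and put $M_t:=\{x:\rho(x)\leq t\}$ and $W_t:=W_t(v)$. Let $\Sigma$ be the set of lengths of closed walks through $v$. Then:
\begin{itemize}
\item $|M_3|$ is at least the average of $|L(x)|$;
\item if $L(x)$ meets $M_t$, then $\rho(x)\leq t+3$;
\item $\Sigma$ is closed under addition, and $t+\rho(x)\in\Sigma$ whenever $x\in W_t$ and $\rho(x)$ is finite.
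\end{itemize}

\begin{lemma}\label{lem-k6}
If $k=6$, then $D$ has a chain of five sets.
\end{lemma}
\begin{proof}
Suppose first that $|M_3|\leq 3q+o(n)$. By Lemma \ref{lem-L}, almost all vertices $x$ have $|W_2(x)|=q+o(n)$. Take a walk $x_1\dots x_5$ through such vertices. Then $N^+(x_i)\Rightarrow W_2(x_i)\approx N^+(x_{i+1})$ for $i\leq4$, which gives the chain.

We may now assume that $|M_3|\geq(3+\sigma)q$ for a fixed $\sigma>0$. Every $L(x)$ then meets $M_3$, so $\rho(x)\leq 6$ for all $x$. In particular $6\in \Sigma$. Since $20$ divides $\ell$, we have $20\notin\Sigma$. Hence $7,8,10\notin \Sigma$, and $\Sigma$ does not contain both $9$ and $11$. It follows that $\rho=5$ on $W_1$ and $\rho=4$ on $W_2$. So $M_3$, $W_1$, $W_2$ are disjoint, and
\begin{equation}\label{eq-W2}
|W_2|\leq (2-\sigma)q+o(n).
\end{equation}

Suppose $9\notin\Sigma$, and let $y$ precede $v$ on a directed $6$-cycle. Then $N^+(y)\subseteq W_6$, so $\rho\geq5$ on $N^+(y)$. Also $N^+(y)\cap W_1=\emptyset$, as $D$ is triangle-free. This gives $m\geq |M_3|+3r$, a contradiction.

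Thus $9\in\Sigma$, and the elements of $\Sigma$ up to $12$ are multiples of three. Consequently $\rho\equiv -t\pmod 3$ on $W_t$ for $t\leq 6$, and the sets
\[
A:=W_1\cup W_4,\qquad B:=W_2\cup W_5,\qquad C:=W_3\cup W_6
\]
are pairwise disjoint. Put $A':=A\setminus W_1$. We count the paths $yzx$ with $y\in W_2$ and $x\in A'$.

Let $y\in W_2$ have $p(y)$ in-neighbors in $W_1$. No out-neighbor $z$ of $y$ has an arc to one of them. Since $|W_1|=r$, each such $z$ has at least $p(y)$ out-neighbors in $A'$. The number of paths is therefore at least $r\sum_y p(y)=r^3$.

For $x\in A'$, let $Z_x:=N^-(x)\cap W_3$, and let $Y_x$ be the set of vertices of $W_2$ with an out-neighbor in $Z_x$. Exactly $|E(Y_x,Z_x)|$ of the paths end at $x$. As there are no triangles,
\begin{equation}\label{eq-YZ}
N^+(x)\subseteq B\setminus Y_x \qquad\text{and}\qquad W_2(x)\subseteq C\setminus Z_x .
\end{equation}
Hence $|Y_x|\leq|B|-r$ and $|Z_x|\leq |C|-r$, and we obtain
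\[
r^3\leq(|A|-r)(|B|-r)(|C|-r).
\]
The three factors sum to at most $3r+o(n)$. By the inequality of the means each of them is $q+o(n)$, and the count is asymptotically tight. So $Y_x\Rightarrow Z_x$ for almost all $x\in A'$. Call these vertices good, fix a good vertex $x_0$, and write $Y:=Y_{x_0}$ and $Z:=Z_{x_0}$.

Let $x$ be good. By \eqref{eq-W2}, $|Y_x\cap Y|\geq\sigma q-o(n)$. Almost all vertices of $Y_x$ have out-neighborhood $\approx Z_x$, and the same holds for $Y$ and $Z$. Thus $Z_x\approx Z$. Then almost all vertices of $Y$ have an out-neighbor in $Z_x$, so $Y_x\approx Y$. By \eqref{eq-YZ}, $N^+(x)\approx B\setminus Y$, and also $N^+(x_0)\Rightarrow C\setminus Z$. Altogether,
\[
Y\Rightarrow Z\Rightarrow A'\Rightarrow B\setminus Y\Rightarrow C\setminus Z. \qedhere
\]
\end{proof}

If $k\geq 7$, then all of $1,\dots,k-1$ divide $\ell$. So $\ell\geq 60$, $420$, $840$ for $k=7$, $8$, $9$, respectively, and $k\neq 10$. For $k\geq 8$ we also have $\ell\geq 2^{k-1}$, by Nair's inequality $\operatorname{lcm}(1,\dots,N)\geq 2^N$ for $N\geq 7$ \cite{Nair}.

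\begin{lemma}\label{lem-k7}
If $k\geq 7$, then $D$ has a chain of $k$ sets.
\end{lemma}
\begin{proof}
Put $K:=k+0.01$, so that $m<Kr$. Let $S$ be a minimal nonempty set of vertices such that $D[S]$ has minimum out-degree at least $r':=r-(m-|S|)/K$. Note that $|S|<Kr'$. We work in $D[S]$. Lemma \ref{lem-L}, applied to an out-regular spanning subgraph, gives $|L(x)|\geq 3r'$ for all $x$, and so $|M_3|\geq 3r'$.

Let $t\geq 4$ and suppose $M_t\neq S$. By the minimality of $S$, some vertex of $S\setminus M_t$ has more than $|M_t|/K$ out-neighbors in $M_t$. None of them lies in $M_{t-1}$, so $|M_t|>\frac{K}{K-1}|M_{t-1}|$. Let $j$ be the least integer with $3(\frac K{K-1})^j\geq K-3$. Then $|M_{3+j}|>|S|-3r'$, and hence $\rho(x)\leq j+6$ for all $x\in S$.

We claim that $W_1,\dots,W_k$ are pairwise disjoint. A common vertex of two of them would give $a,a'\in\Sigma$ with
\begin{equation}\label{eq-aa}
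a<a'\leq k+j+6\qquad\text{and}\qquad a'-a<k .
\end{equation}
If $k=7$, then $j=2$, so $\rho(v)\in\{7,8\}$. We have $60\notin\Sigma$, and thus $10,12,15\notin\Sigma$. Moreover, $60$ is a nonnegative integer combination of $7$ with any one of $8,9,11,13$, and of $8$ with any one of $9,11,13,14$. Hence $\Sigma\cap[1,15]$ is $\{7,14\}$ or $\{8\}$, contrary to \eqref{eq-aa}.

If $k\geq 8$, then $j\leq\lceil K\ln((K-3)/3)\rceil$. So $(k+j+6)^2$ is at most $361$ for $k=8$, at most $484$ for $k=9$, and at most $2^{k-1}$ for $k\geq 11$. In all cases $aa'\leq \ell$. Also $\gcd(a,a')<k$, so it divides $\ell$. Therefore $\ell$ is a nonnegative integer combination of $a$ and $a'$, and $\ell\in\Sigma$. This contradiction proves the claim.

Each $W_t$ has at least $r'$ vertices, so $|S|\geq kr'$. This rearranges to $(m-|S|)(1-k/K)\leq m-kr=o(n)$. Hence $r'=q-o(n)$, and $W_1\Rightarrow\dots\Rightarrow W_k$.
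\end{proof}

Lemma \ref{lem-stab} follows from Lemmas \ref{lem-chain}, \ref{lem-k45}, \ref{lem-k6} and \ref{lem-k7}.

\section{The Extremal Case}\label{sec-ext}
We return to the colored graph $H$. Indices of classes are taken modulo $k$, and an equation $c(ux)=\alpha$ includes the assertion that $ux$ is an edge. Section \ref{sec-init} develops tools for building rainbow cycles. Section \ref{sec-not5} treats $k\neq 5$, and Section \ref{sec-5} treats $k=5$.

\subsection{Initial Observations}\label{sec-init}

\begin{lemma}\label{lem-core}
There are disjoint sets $U_0,\dots,U_{k-1}$ of size $q+o(n)$ and colors $c_x$ such that every $x\in U_i$ satisfies $c(ux)=c_x$ for almost all $u\in U_{i-1}$, and $c(xw)=c_w$ for almost all $w\in U_{i+1}$.
\end{lemma}
\begin{proof}
Take the sets $X_i$ given by Lemma \ref{lem-stab}. Fix $i$ and put $h:=\ell/2$. Consider all choices of $u_0\in X_{i-h}$, $x\in X_i$, and $u_t,u_t'\in X_{i-h+t}$ for $1\leq t<h$. For all but $o(n^\ell)$ choices these $\ell$ vertices are distinct, and $u_0u_1\dots u_{h-1}x$ and $u_0u_1'\dots u'_{h-1}x$ are directed paths in $D_H$. The two paths then form a cycle, which is not rainbow. By Fact \ref{fact-count}, $c(u_{h-1}x)=c(u'_{h-1}x)$ for all but $o(n^\ell)$ choices.

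Hence almost every $x\in X_i$ has a color $c_x$ with $c(ux)=c_x$ for almost all $u\in X_{i-1}$. Discarding $o(n)$ vertices from each $X_i$ gives both conclusions.
\end{proof}

Put $U:=\bigcup_i U_i$. Since $H$ is triangle-free,
\begin{equation}\label{eq-tf}
\text{a vertex with $\Omega(n)$ neighbors in $U_i$ has no neighbor in $U_{i-1}\cup U_{i+1}$.}
\end{equation}
For any vertex $z$, split its neighbors in $U_i$ into
\[
O_i(z):=\{x\in U_i: c(zx)=c_x\}\qquad\text{and}\qquad I_i(z):=\{x\in U_i\cap N_H(z): c(zx)\neq c_x\}.
\]

\begin{defn}
If $k=5$, let $T_i$ be the set of vertices $z$ such that $|O_{i+1}(z)|\geq 0.9q$ and some color $c_z$ appears on at least $0.9q$ edges between $z$ and $U_{i-1}$. If $k\neq 5$, let $T_i:=U_i$. The vertices of $T:=\bigcup_i T_i$ are called typical, and $c_z$ is the dominant color of $z$.
\end{defn}

We have $U_i\subseteq T_i$, with the same colors $c_z$. By \eqref{eq-tf} the sets $T_i$ are disjoint, so $|T_i|=q+o(n)$. Distinct vertices of $T_i$ have distinct dominant colors, as otherwise there would be a monochromatic path of length three.

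\begin{lemma}\label{lem-link}
Let $y\in T_i$ and $x\in T_j$ be distinct, and let $2\leq t\leq\ell$ with $t\equiv j-i\pmod k$. Given $O(1)$ forbidden vertices and colors, there is a rainbow $y,x$-path of length $t$ whose last edge has color $c_x$, and whose inner vertices and other edge colors are not forbidden.
\end{lemma}
\begin{proof}
Put $y_0:=y$ and choose $y_s\in O_{i+s}(y_{s-1})$ for $s=1,\dots,t-1$, requiring also that $c(y_{t-1}x)=c_x$. There are at least $0.8q-o(n)$ candidates at each step. Every vertex or color that must be avoided excludes at most one of them.
\end{proof}

We call such a path a \textit{link}.

\begin{defn}
A bridge from $x\in T$ to $y\in T$ is a rainbow $x,y$-path with at least one edge and no edge of color $c_x$. Its palette consists of $c_x$ and the colors of its edges. Bridges are independent if they are vertex-disjoint and their palettes are pairwise disjoint.
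\end{defn}

By Lemma \ref{lem-link}, a bounded number of independent bridges can be joined into a rainbow cycle, by linking the end of each bridge to the start of the next. A link from $T_i$ to $T_j$ can have any length between $2$ and $\ell$ that is congruent to $j-i$ modulo $k$.

\begin{lemma}\label{lem-sink}
\begin{itemize}
\item[(a)] If $x\in T_{i+1}$ and $y\in T_i$ are adjacent, then $c_x$, $c_y$, $c(xy)$ are not all distinct.
\item[(b)] If $x,y\in U_i$ have a common neighbor $z$, then $c_x$, $c_y$, $c(xz)$, $c(yz)$ are not all distinct.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose otherwise, put $h:=\ell/2$, and choose a new vertex $u\in U_{i-h+1}$. Link $u$ to $y$ by a path of length $h-1$. Link $u$ to $x$ by a path of length $h$ in (a) and of length $h-1$ in (b). When $h=2$, a link of length one is obtained by choosing $u$ with $c(uy)=c_y$, and in (b) also with $c(ux)=c_x$. The two links and the path $xy$ or $xzy$ form a rainbow $C_\ell$.
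\end{proof}

\begin{cor}\label{cor-I}
For all $z$ and $i$, the edges from $z$ to $I_i(z)$ have at most three colors. If $|I_i(z)|\geq 4$, then all but at most one of these edges have the same color. In particular,
\begin{equation}\label{eq-O}
\sum_i|O_i(z)|\geq q-o(n).
\end{equation}
\end{cor}
\begin{proof}
Let $x,y\in I_i(z)$ with $c(xz)\neq c(yz)$. By Lemma \ref{lem-sink}(b), $c(xz)=c_y$ or $c(yz)=c_x$. Each edge accounts for at most one such equation. Four edges of distinct colors would need six equations, so there are at most three colors.

If $|I_i(z)|\geq4$, then $c(x_1z)=c(x_2z)=\alpha$ for some color $\alpha$ and distinct $x_1,x_2\in I_i(z)$. Let $y\in I_i(z)$ with $c(yz)\neq\alpha$. As $c(yz)$ cannot equal both $c_{x_1}$ and $c_{x_2}$, we get $c_y=\alpha$, and there is at most one such $y$. Finally, \eqref{eq-O} follows from $d^c(z)>q$.
\end{proof}

\subsection{Rainbow cycles when $k\neq 5$}\label{sec-not5}
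By \eqref{eq-O}, for each vertex $z$ we can fix an index $j(z)$ with $|O_{j(z)}(z)|\geq q/(2k)$. Choose $i$ so that $V^*:=\{z: j(z)=i+2\}$ has at most $n/k$ elements.

Suppose that $x\in U_i$, $z\notin V^*$, and $xz$ is an edge with $c(xz)\neq c_x$. Then $j(z)\neq i+2$, and $j(z)\neq i\pm1$ by \eqref{eq-tf}. For all but $O(1)$ vertices $w\in O_{j(z)}(z)$, the path $xzw$ is a bridge from $U_i$ to $U_{j(z)}$.

\begin{proof}[Proof of Theorem \ref{thm-exact} for $k=4$]
Since $\delta^c(H)>|V^*|+1$, there is an edge $xz$ as above, and necessarily $j(z)=i$. The resulting bridge and a link of length $\ell-2\equiv0\pmod 4$ form a rainbow $C_\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-general}]
Every $x\in U_i$ has at least $6k^2-1$ edges $xz$ as above with distinct colors. A bridge $xzw$ has three vertices and a palette of size three, so we can greedily choose $k^2$ independent bridges. Some $k$ of them end in the same class $U_j$.

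Let $t\equiv i-j\pmod k$ with $2\leq t\leq k+1$, and put $u:=t+2$. Since $j\notin\{i-1,i+1,i+2\}$, either $4\leq u<k$ or $u=k+2$. It is enough to find $1\leq a<k$ with $au\equiv\ell\pmod k$ and $au\leq \ell$. We can then join $a$ bridges by links of length $t$, and lengthen one link by $\ell-au$.

If $u<k$, then $u$ divides $\ell$. Let $a$ be the remainder of $\ell/u$ modulo $k$, which is nonzero because $k$ does not divide $\ell$. If $u=k+2$, let $a$ be the least positive solution of $2a\equiv\ell\pmod k$. For $k=6$ we have $au\leq 16<\ell$. For $k\geq 7$ we have $au\leq(k-1)(k+2)\leq \ell$, by the estimates before Lemma \ref{lem-k7}.
\end{proof}

\subsection{Rainbow cycles when $k=5$}\label{sec-5}
From now on $k=5$, so $4$ divides $\ell$. Put $d:=\delta^c(H)-1$. By \eqref{eq-tf}, a vertex of $T_i$ has no neighbor in $U\setminus(U_{i-1}\cup U_{i+1})$. An edge between typical vertices joins consecutive classes $T_i$, since otherwise its ends would have a common neighbor in $U$.

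Put $f(z):=\sum_i|I_i(z)|/q$. A vertex $z\notin T$ is \textit{light} if $f(z)<0.99$, and \textit{reversing} otherwise. Let $\Lambda$ be the set of light vertices.

\begin{lemma}\label{lem-f}
Every vertex $z$ has $f(z)\leq 1+o(1)$. If $z$ is reversing, then there are an index $i$ and a color $\mu_z$ such that $|O_{i-1}(z)|\geq q/100$ and at least $q/100$ edges from $z$ to $I_{i+1}(z)$ have color $\mu_z$.
\end{lemma}
\begin{proof}
We may assume $f(z)\geq0.99$. By \eqref{eq-O}, $z$ has at least $1.99q-o(n)$ neighbors in $U$, so it has $\Omega(n)$ neighbors in each of two classes. By \eqref{eq-tf} these classes are $U_{i-1}$ and $U_{i+1}$ for some $i$, and $z$ has no other neighbor in $U$. Now \eqref{eq-O} gives $f(z)\leq1+o(1)$.

Suppose $|I_{i+1}(z)|<0.02q$. Then $|I_{i-1}(z)|\geq0.97q-o(n)$, and so $|O_{i+1}(z)|\geq 0.97q-o(n)$ by \eqref{eq-O}. By Corollary \ref{cor-I}, $z$ is typical. Hence a reversing vertex has $|I_{i+1}(z)|\geq0.02q$. Then $|O_{i-1}(z)|\geq0.02q-o(n)$ by \eqref{eq-O}, and Corollary \ref{cor-I} provides $\mu_z$.
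\end{proof}

\begin{defn}
A backward edge is an edge $xz$ with $x\in T_{i+1}$, $z\in T_i$ and $c(xz)\neq c_x$. We say that it starts at $x$ and ends at $z$. It has type 1 if $c_x=c_z$, and type 2 otherwise. A long bridge is a bridge of length two from $T_{i+1}$ to $T_{i-1}$.
\end{defn}

A backward edge is a bridge of length one. By Lemma \ref{lem-sink}(a), an edge $xz$ of type 2 has color $c_z$. A vertex is the start of at most one edge of type 1 and the end of at most one, because dominant colors are distinct within each class. A reversing vertex is the middle vertex of a long bridge.

We first show that edges of type 2 are negligible.

\begin{lemma}\label{lem-Z}
There is a set $Z\subseteq V(H)\setminus\Lambda$ of size $O(1)$ that contains all reversing vertices, such that for almost all $x\in U$ every edge of type 2 that starts at $x$ ends in $Z$.
\end{lemma}
\begin{proof}
Fix $i$. There are no $\ell/4$ independent long bridges from $T_{i+1}$ to $T_{i-1}$, since links of length two would join them into a rainbow $C_\ell$.

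Consider the reversing vertices with index $i$ in Lemma \ref{lem-f}. They have fewer than $\ell/4$ different colors $\mu_z$, or we could choose such bridges greedily. Stars of the same color with different centers and $\Omega(n)$ leaves have no leaf in common, so each color is $\mu_z$ for only $O(1)$ vertices $z$. Put all reversing vertices in $Z$.

Next consider the edges $xz$ of type 2 with $x\in U_{i+1}$, $z\in T_i$ and $|O_{i-1}(z)|\geq2\ell$. In a matching of such edges, each palette $\{c_x,c_z\}$ meets at most two others. A matching of size $\ell$ would therefore contain $\ell/4$ independent edges, and these extend greedily to independent long bridges. So a maximal matching has fewer than $\ell$ edges. Add its ends in $T_i$ to $Z$, and disregard its ends in $U_{i+1}$.

It remains to bound the set $X$ of vertices $x\in U_{i+1}$ that have an edge of type 2 to some $z(x)\in T_i$ with $|O_{i-1}(z(x))|<2\ell$. By \eqref{eq-O}, $O_{i+1}(z(x))\approx U_{i+1}$. In particular, each vertex equals $z(x)$ for only $o(n)$ vertices $x$. Suppose $|X|=\Omega(n)$. Choose $x_1,\dots,x_{\ell/2}\in X$ independently and uniformly, and put $z_t:=z(x_t)$. With probability $1-o(1)$, the vertices $z_t$ are distinct, $c_{x_s}\neq c_{z_t}$ for all $s,t$, and $x_{t+1}\in O_{i+1}(z_t)$ for all $t$ modulo $\ell/2$. Then $x_1z_1x_2z_2\dots z_{\ell/2}x_1$ is a rainbow $C_\ell$. Hence $|X|=o(n)$.
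\end{proof}

For $x\in T$, put $b(x):=1$ if an edge of type 1 starts at $x$ and no edge of type 1 with the same color ends at $x$. Put $b(x):=0$ otherwise. Let $b_i:=\sum_{x\in T_i}b(x)/q$, so that $b_i\leq1+o(1)$. The following is the main lemma of this section.

\begin{lemma}\label{lem-average}
For almost all $x\in U_i$,
\begin{equation}\label{eq-local}
d\leq |\{z\in\Lambda\cup Z: x\in I_i(z)\}|+|T_{i+1}\setminus Z|+b(x).
\end{equation}
Moreover,
\begin{equation}\label{eq-global}
5d\leq n-\frac{|\Lambda|}{200}+\sum_{i}b_i+o(1).
\end{equation}
\end{lemma}
\begin{proof}
Let $x\in U_i$ be as in Lemma \ref{lem-Z}. At least $d$ colors other than $c_x$ appear at $x$, each on an edge $xz$ with $x\in I_i(z)$. If $z$ lies in $\Lambda\cup Z\cup T_{i+1}$, the color is counted by one of the first two terms of \eqref{eq-local}. Otherwise $xz$ is the edge of type 1 that starts at $x$. Then either $b(x)=1$, or this color also appears on an edge to $T_{i+1}$ and has been counted. This proves \eqref{eq-local}.

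Average \eqref{eq-local} over these vertices $x$, and sum over $i$. A vertex $z\in\Lambda\cup Z$ contributes at most $(1+o(1))f(z)$. This is at most $0.995$ for $z\in \Lambda$, and at most $1+o(1)$ for each of the $O(1)$ vertices of $Z$. Every other vertex contributes one, and \eqref{eq-global} follows.
\end{proof}

We now bound $d$ in the four residue classes.

\begin{cor}\label{cor-8-12}
We have $5d\leq n+5$. If $\ell\equiv12\pmod{20}$, then $5d\leq n$.
\end{cor}
\begin{proof}
The first bound follows from \eqref{eq-global}. If $\ell\equiv 12\pmod{20}$, a backward edge and a link of length $\ell-1\equiv1\pmod5$ would form a rainbow $C_\ell$. So all $b_i$ are zero.
\end{proof}

\begin{lemma}\label{lem-4}
If $\ell\equiv4\pmod{20}$, then $5d\leq n+1$.
\end{lemma}
\begin{proof}
Suppose $5d\geq n+2$. By \eqref{eq-global}, $|\Lambda|=O(1)$. There is no long bridge, since a link of length $\ell-2\equiv 2\pmod 5$ would complete it to a rainbow $C_\ell$. In particular, there is no reversing vertex.

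If $xz$ and $zy$ are edges of type 1 that start at $x$ and $z$, respectively, then they have the same color, or else $xzy$ is a long bridge. So $b(z)=0$ whenever $z$ is the end of an edge of type 1. Hence
\begin{equation}\label{eq-bb}
b_i+b_{i+1}\leq1+o(1)\quad\text{for every } i.
\end{equation}

\begin{claim}
For each vertex $z$, all but at most one of the sets $I_i(z)$ have size $o(n)$.
\end{claim}
\begin{proof}
Let $|I_i(z)|=\Omega(n)$. Then $z$ has no neighbor in $U_{i\pm1}$, and $|O_{i-2}(z)|\leq2$ because there is no long bridge. By \eqref{eq-O}, $|O_{i+2}(z)|=\Omega(n)$, so $z$ has no neighbor in $U_{i+3}$. The only other set $I_j(z)$ that could have size $\Omega(n)$ is $I_{i+2}(z)$. But then the same argument would give $z$ a neighbor in $U_{i+4}=U_{i-1}$.
\end{proof}

Extend the sets $T_i$ to a partition $V_0,\dots,V_4$ of $V(H)$ by placing each light vertex $z$ in $V_{i+1}$, where $i$ maximizes $|I_i(z)|$. A vertex $z\in T_{i+1}$ has $|I_i(z)|\geq0.9q-1$. So the claim and \eqref{eq-local} give
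\[
d\leq|V_{i+1}|+b(x)\quad\text{for almost all } x\in U_i .
\]
Thus $|V_{i+1}|\geq d-1$, and equality forces $b_i=1-o(1)$. By \eqref{eq-bb}, equality cannot hold for two consecutive indices. As $n\leq5d-2$, after rotating the indices we have
\[
n=5d-2,\qquad |V_1|=|V_3|=d-1,\qquad |V_0|=|V_2|=|V_4|=d .
\]
Now $b_0,b_2=1-o(1)$, so $b_1,b_3,b_4=o(1)$ by \eqref{eq-bb}. Then \eqref{eq-global} gives $\Lambda=\emptyset$, and $V_i=T_i$ for all $i$.

Since $|T_3|=d-1$, a backward edge starts at every vertex of $T_2$. Since $|T_2|>|T_1|$, two of these edges, $xz$ and $x'z$, end at the same vertex $z\in T_1$. There is no long bridge, so every edge from $z$ to $T_0$ has its color in
\[
\{c_x,c(xz)\}\cap\{c_{x'},c(x'z)\}\subseteq\{c(xz),c(x'z)\},
\]
where we used $c_x\neq c_{x'}$. Hence $d^c(z)\leq|T_2|=d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-16}
If $\ell\equiv16\pmod{20}$, then $5d\leq n+3$.
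\end{lemma}
\begin{proof}
Suppose $5d\geq n+4$. Two configurations are excluded:
\begin{itemize}
\item[(i)] three independent backward edges that do not all lie between the same pair of classes;
\item[(ii)] a long bridge and a backward edge that are independent.
\end{itemize}
To see this, join the bridges by links of lengths between $2$ and $6$. The resulting cycle has length $1$ modulo $5$. In (ii) its length is at most $15$. In (i) a link has length six only if it joins two edges between the same pair of classes, so the length is at most $20$. In both cases the length is therefore at most $16$, and lengthening one link gives a rainbow $C_\ell$.

Let $G$ be the set of edges of type 1 that start at a vertex $x$ with $b(x)=1$. By \eqref{eq-global}, $|G|\geq4q-o(n)$. At most $q+o(n)$ edges of $G$ lie between any one pair of classes. By the definition of $b$, the edges of $G$ of one color form a matching, so there are at most $5q/2$ of them. Each color is the dominant color of the ends of at most five edges of $G$.

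\begin{claim}\label{cl-two}
There are colors $\alpha_1,\alpha_2$ that cover all but $o(n)$ edges of $G$. The palette of every backward edge contains $\alpha_1$ or $\alpha_2$, and there is no reversing vertex.
\end{claim}
\begin{proof}
Suppose that every two colors miss at least $\epsilon n$ edges of $G$, for a fixed $\epsilon>0$. Choose $e_1,e_2,e_3\in G$ independently and uniformly. With probability at least $1-5/8-1/4-o(1)$, the edges $e_1$ and $e_2$ have different colors and lie between different pairs of classes. Given $e_1$ and $e_2$, the edge $e_3$ has a third color with probability at least $\epsilon$. The probability that the dominant color of the ends of one edge belongs to the palette of another is $O(1/n)$. So (i) occurs, a contradiction. This gives $\alpha_1$ and $\alpha_2$.

Each of $\alpha_1,\alpha_2$ appears on at least $3q/2-o(n)$ edges of $G$. If the palette of a backward edge avoided both, we could add an edge of color $\alpha_1$, and then an edge of color $\alpha_2$ between a different pair of classes, to obtain (i). If $z$ is reversing, we may assume $\mu_z\neq\alpha_1$. By Lemma \ref{lem-f} there is a long bridge through $z$ whose palette avoids $\alpha_1$. A suitable edge of $G$ of color $\alpha_1$ then gives (ii).
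\end{proof}

\begin{claim}\label{cl-G}
$|G|\leq|T|-\max_i|T_i|$.
\end{claim}
\begin{proof}
Consider the graph on $T$ formed by all edges of type 1. The vertices of a component have the same dominant color, so a component has at most one vertex in each $T_i$. It is thus a path, possibly trivial, or a $5$-cycle, and there are at least $\max_i|T_i|$ components. It suffices to find in each component a vertex $x$ with $b(x)=0$.

A path has a vertex at which no edge of type 1 starts. Suppose $b=1$ on a $5$-cycle. The cycle is then properly colored, so one of its edges has a color other than $\alpha_1,\alpha_2$. By Claim \ref{cl-two}, the dominant color of its vertices is, say, $\alpha_1$. Its five vertices are centers of stars of color $\alpha_1$ with at least $4.5q$ leaves in total, so at most $q/2$ vertices of $H$ are not leaves. A leaf meets no other edge of color $\alpha_1$. Hence a matching of color $\alpha_1$ covers at most $q/2+5$ vertices. But $G$ contains such a matching with $3q/2-o(n)$ edges, a contradiction.
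\end{proof}

By Claim \ref{cl-G}, $\sum_i b_i=|G|/q\leq4+o(1)$. So \eqref{eq-global} gives $5d=n+4$ and $\Lambda=\emptyset$. All vertices are therefore typical.

Fix $i$. By Claim \ref{cl-two}, an edge of type 2 from $U_i$ to $T_{i-1}$ has an end with dominant color $\alpha_1$ or $\alpha_2$. Each class has at most two such vertices, and $|I_i(z)|\leq0.1q+o(n)$ for $z\in T_{i-1}$. So there is $x\in U_i$ at which no edge of type 2 starts. Then $d+1\leq d^c(x)\leq|T_{i+1}|+2$. Thus every class has at least $d-1$ vertices. As $n=5d-4$, one class has $d$ vertices and the other four have $d-1$.

Finally, $d^c(x)-1$ is at most the number of edges at $x$ whose color is not $c_x$, and we may subtract one if $x$ meets two edges of type 1 with the same color. When we sum over all $x$, an edge of type 1 is counted twice and any other edge at most once. The number of edges of type 1, minus the number of subtractions, equals $|G|$. Hence
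\[
nd\leq |E(H)|+|G|\leq 2d(d-1)+3(d-1)^2+(n-d)=5d^2-4d-1=nd-1,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-exact} for $k=5$]
For $\ell\equiv4,8,12,16\pmod{20}$, the hypothesis on $\delta^c(H)$ says that $5d$ is at least $n+2$, $n+6$, $n+1$, $n+4$, respectively. This contradicts Lemma \ref{lem-4}, Corollary \ref{cor-8-12} or Lemma \ref{lem-16}. Sharpness was shown in Example \ref{ex}.
\end{proof}

\end{document}
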